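\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\KK}{\mathcal K}
\newcommand{\uno}{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Wave operators at the critical decay]
{$L^p$-boundedness of the one dimensional wave operators at the critical decay of the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the wave operators $W_\pm$ of $H=-d^2/dx^2+V$ for integrable potentials with $\int_{|x|>r}|V|=O(1/r)$. This class contains all potentials with a finite first moment, and all those bounded by $C(1+|x|)^{-2}$. If the negative part of $V$ has a finite first moment, we prove that $W_\pm$ are bounded on $L^p$ for $1<p\le2$, and for all $1<p<\infty$ unless a zero energy solution vanishes at infinity. Without sign conditions, the range of exponents $p>2$ is determined by a Bernstein inequality. The decay is optimal: for potentials with monotone tails, $W_\pm$ are bounded on some $L^p$, $p\neq2$, if and only if $V=O(x^{-2})$.
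\end{abstract}

\maketitle

\section{Introduction}

Consider on the real line the operators $H_0=-d^2/dx^2$ and $H=H_0+V$, where $V$ is real and integrable and $H$ is defined by its quadratic form on $H^1(\R)$. The projection onto the absolutely continuous subspace $L^2_{ac}$ is $P_{ac}=\uno_{(0,\infty)}(H)$. The \emph{wave operators}
\[
 W_\pm g=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}g
\]
map $L^2$ isometrically onto $L^2_{ac}$, and
\begin{equation}\label{twine}
 f(H)P_{ac}=W_\pm f(H_0)W_\pm^*
\end{equation}
for bounded Borel functions $f$; see \cite[Ch.~5]{Yaf}. We call $W_\pm$ \emph{bounded on $L^p$} if $\|W_\pm g\|_p\le C\|g\|_p$ for $g\in L^2\cap L^p$. By \eqref{twine}, such bounds carry the estimates for free dispersive equations over to the perturbed ones.

The study of these bounds began with Yajima \cite{Yaj} in dimension $n\ge3$. On the line the results are usually stated in terms of the spaces $L^1_\gamma=\{V:(1+|x|)^\gamma V\in L^1\}$. After the work of Weder \cite{W99} and Artbazar--Yajima \cite{AY}, D'Ancona and Fanelli \cite{DF} proved boundedness for $1<p<\infty$ when $V\in L^1_2$, or when $V\in L^1_1$ and $0$ is not a resonance. Weder \cite{W22} then reached $L^1_1$ in all cases, even for matrix potentials. Huang and Yao \cite{HY} showed that $p=1,\infty$ must in general be excluded.

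To our knowledge, $L^1_1$ is the weakest decay under which the full wave operators on the line were known to be bounded for some $p\ne2$. It leaves out $V=(1+x^2)^{-1}$. At the inverse square rate, bounds are known for exactly homogeneous operators, where Bessel functions are available \cite{Guy,MSZ,DGZ}. For slower decay, Hoshiya and Taira \cite{HT} proved that the Isozaki--Kitada wave operators are unbounded for $p\neq2$ when $V$ is a symbol comparable to $-(1+|x|)^{-\mu}$, $0<\mu<2$. They left open the repulsive case with $1<\mu<2$.

We shall work in the \emph{critical class}
\[
 \KK=\Big\{V\text{ real}:\ \sup_{r\ge0}\,(1+r)\int_{|x|\ge r}|V|\,dx<\infty\Big\}.
\]
It contains the real potentials in $L^1_1$ and all those with $|V|\le C(1+|x|)^{-2}$, with no condition of smallness or regularity. Write $V_\pm=\max(\pm V,0)$. A \emph{zero energy solution} is a solution of $-v''+Vv=0$ on $\R$. We call it \emph{decaying} if $v\not\equiv0$ and $v(x)\to0$ both at $+\infty$ and at $-\infty$. Our main result is the following.

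\begin{thm}\label{T1}
Let $V\in\KK$ and $V_-\in L^1_1$.
\begin{itemize}
\item[(i)] $W_\pm$ are bounded on $L^p$ for $1<p\le2$.
\item[(ii)] If there is no decaying zero energy solution, then $W_\pm$ and $W_\pm^*$ are bounded on $L^p$ for all $1<p<\infty$.
\end{itemize}
\end{thm}

\begin{remark}
Part (ii) applies to every $V\ge0$ in $\KK$, since $|v|$ is then convex. It also applies to every $V\in L^1_1$, resonant or not, since a nontrivial $v$ is then asymptotic at $+\infty$ to a nonzero multiple of $1$ or of $x$. Thus it contains the bounds for $1<p<\infty$ of \cite{DF}, and those of \cite{W22} for scalar potentials on the line. The hypothesis in (ii) cannot be dropped, by Proposition \ref{P2} below.
\end{remark}

For arbitrary $V\in\KK$ we have two criteria. Put
\[
 E_\lambda=\uno_{(0,\lambda^2]}(H),\qquad \theta_q=\frac12-\frac1q .
\]
The first condition is the Bernstein inequality
\begin{equation}\tag{$B_q$}
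 \|E_\lambda f\|_q\le C\lambda^{\theta_q}\|f\|_2,\qquad\lambda>0 .
\end{equation}
It is automatic for $\lambda\ge1$, because the form domain is $H^1$. The second condition involves only the zero energy solutions $v$:
\begin{equation}\tag{$Z_q$}
 \int_{|x|\le R}|v|^q\,dx\le C\int_{R\le|x|\le2R}|v|^q\,dx
 \qquad\text{for all $v$ and all $R\ge1$}.
\end{equation}

\begin{thm}\label{T2}
Let $V\in\KK$ and $2<q<\infty$.
\begin{itemize}
\item[(i)] If $(B_q)$ holds, then $W_\pm$ are bounded on $L^p$ for $1<p<q$. Conversely, boundedness on $L^q$ implies $(B_q)$.
\item[(ii)] If $(Z_q)$ holds, then $W_\pm$ are bounded on $L^p$ for $1<p\le q$. Conversely, if $H$ has finitely many eigenvalues and $0$ is not one of them, boundedness on $L^q$ implies $(Z_q)$.
\end{itemize}
\end{thm}

The decay required in $\KK$ cannot be relaxed. Below, $\Var$ denotes the total variation.

\begin{thm}\label{T3}
Let $V\in L^1$ be real, and put $\eta(x)=\int_x^\infty|V|$.
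\begin{itemize}
\item[(i)] Suppose that near $+\infty$ the potential has constant sign and bounded variation, $\eta>0$, and
\[
 \liminf_{x\to+\infty}\ \eta(x)^{-2}\Var_{[x,\infty)}V=0 .
\]
Then $W_\pm$ are unbounded on $L^p$ for every $p\in[1,\infty]$, $p\ne2$.
\item[(ii)] Suppose that $V$ is monotone near $+\infty$ and near $-\infty$. Then $W_\pm$ are bounded on $L^p$ for some $p\neq2$ if and only if $V(x)=O(x^{-2})$ as $|x|\to\infty$. In that case they are bounded for $1<p\le2$, and for all $1<p<\infty$ if $V\le0$ near one of the two ends.
\end{itemize}
\end{thm}

\begin{remark}
For $V=c(1+x^2)^{-1}$ we obtain all $1<p<\infty$ for every real $c$, although there are infinitely many bound states when $c<-1/4$. For $V=(1+x^2)^{-1}\log\log(10+x^2)$, which lies in $L^1_\gamma$ for every $\gamma<1$, only $p=2$ remains. Part (i) also applies when $V\ge cx^{-\mu}$ and $|V'|\le Cx^{-\mu-1}$ for large $x$, with $c>0$ and $1<\mu<2$. For the standard wave operators, this answers in the negative the question on repulsive potentials in \cite[\S1.4]{HT}. The obstruction is the phase $(2k)^{-1}\int V$, which \cite{HT} exploit for long range potentials.
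\end{remark}

\begin{remark}
For $V\in\KK$ the Jost functions need not exist at $k=0$, so the $L^1$ bounds on their Fourier transforms used in \cite{DF} are not available. We use these functions only in the region $|k|(1+|x|)\gtrsim1$, and treat the complement by spectral theory. Several ideas are borrowed. The splitting along $|kx|=1$ is customary for Hankel transforms, cf.\ \cite{Guy}. Lemma \ref{LS} is a finite difference form of the time delay identity \cite{Sm}. Condition $(Z_q)$ is modelled on Shen's reverse H\"older criterion for Riesz transforms \cite{Sh}.
\end{remark}

\begin{remark}
We do not extend to $\KK$ the $L^\infty$ estimate of \cite{DF} involving the Hilbert transform. Nor do we decide the case $p<2$ when $V_-\notin L^1_1$ and $(B_q)$ fails for every $q>2$.
\end{remark}

We give two applications. The first says that in $\KK$ the dispersive estimates are equivalent to the bounds for $W_\pm$. In particular they hold for all $2\le p<\infty$ under the assumptions of Theorem \ref{T1}(ii).

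\begin{prop}\label{P1}
Let $V\in\KK$ and $2<q\le\infty$. Then $W_\pm$ are bounded on $L^p$ for all $1<p<q$ if and only if
\begin{equation}\label{disp}
 \|e^{itH}P_{ac}f\|_p\le C_p|t|^{-\theta_p}\|f\|_{p'}\qquad\text{for all }2\le p<q,\ t\neq0 .
\end{equation}
\end{prop}

\begin{proof}
If $W_\pm$ are bounded on $L^p$, their adjoints are bounded on $L^{p'}$, and \eqref{disp} follows from \eqref{twine}. Conversely, take a Schwartz function $\zeta\ge\uno_{[0,1]}$. Fourier inversion and \eqref{disp} give
\[
 \|E_\lambda f\|_2^2\le(\zeta(H/\lambda^2)P_{ac}f,f)
 \le C\lambda^{2\theta_p}\|f\|_{p'}^2\int|\hat\zeta(t)|\,|t|^{-\theta_p}dt .
\]
By duality $(B_p)$ holds for all $2<p<q$, and Theorem \ref{T2}(i) applies.
\end{proof}

The second application shows a threshold effect which does not occur in $L^1_1$.

\begin{prop}\label{P2}
Let $V\in L^1$ be real, with $x^2V(x)\to c\in\R$ as $|x|\to\infty$. If $c\le0$, or if there is no decaying zero energy solution, then $W_\pm$ are bounded on $L^p$ for all $1<p<\infty$. Otherwise put $\nu=\sqrt{c+1/4}$. Then $W_\pm$ are bounded for $1<p\le2$, while for $2<p<\infty$ they are
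\[
 \text{bounded if }\ \frac12-\frac1p<|\nu-1|,\qquad
 \text{unbounded if }\ \frac12-\frac1p>|\nu-1| .
\]
\end{prop}

Every $\nu>1/2$ occurs in the second case: take $V=v''/v$ with $v=(1+x^2)^{1/4-\nu/2}$.

Section \ref{sH} estimates the high energy part of $W_\pm$ under a regularity condition on the scattering matrix, which is verified in Section \ref{sS}. Section \ref{sL} treats the low energy part. Section \ref{sZ} studies the zero energy solutions and completes the proofs of Theorems \ref{T1}, \ref{T2} and Proposition \ref{P2}. Theorem \ref{T3} is proved in Section \ref{sN}.

\section{The high energy analysis}\label{sH}

We write $\jp x=\max(1,|x|)$, $[u,v]=uv'-u'v$, $\hat g(k)=\int e^{-ikx}g\,dx$ and $D=-i\,d/dx$. We fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Constants may depend on $V$ and on the exponents, but not on the scales $\lambda,r,R$.

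The following facts hold for all real $V\in L^1$ (\cite[Ch.~5]{Yaf}; see also \cite{DT}). For real $k\ne0$, the equation $-f''+Vf=k^2f$ has the Jost solutions $f_\pm(k,x)=e^{\pm ikx}m_\pm(k,x)$, where
\begin{equation}\label{volt}
\begin{aligned}
 m_+(k,x)&=1+\int_x^\infty\frac{e^{2ik(t-x)}-1}{2ik}V(t)m_+(k,t)\,dt,\\
 \partial_xm_+(k,x)&=-\int_x^\infty e^{2ik(t-x)}V(t)m_+(k,t)\,dt,
\end{aligned}
\end{equation}
and symmetrically for $m_-$. The generalized eigenfunctions are given, for $k>0$, by
\begin{equation}\label{eig}
\begin{aligned}
 e(k,x)&=T(k)f_+(k,x)=f_-(-k,x)+\rho_-(k)f_-(k,x),\\
 e(-k,x)&=T(k)f_-(k,x)=f_+(-k,x)+\rho_+(k)f_+(k,x).
\end{aligned}
\end{equation}
The symmetric matrix $S=\left(\begin{smallmatrix}\rho_+&T\\T&\rho_-\end{smallmatrix}\right)$ is unitary, and
\begin{equation}\label{rep}
 W_-g(x)=\frac1{2\pi}\int e(k,x)\hat g(k)\,dk,\qquad W_+g=\overline{W_-\bar g}.
\end{equation}
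Hence it is enough to study $W=W_-$. By density, in proving bounds for $1<p<\infty$ we may assume $\hat g\in C_c^\infty(\R\setminus\{0\})$.

From now until the end of Section \ref{sZ} we assume $V\in\KK$. Let $I=\{1/2\le|\kappa|\le2\}$. Choose a smooth even $\varphi$ supported in $I$ with $\sum_{\lambda\in2^{\mathbb Z}}\varphi(k/\lambda)=1$ for $k\ne0$, and put $\Delta_\lambda=\varphi(D/\lambda)$. We split $W$ at an energy depending on the position:
\[
 W^{h}g(x)=\sum_{\lambda\jp x\ge1}W\Delta_\lambda g(x),\qquad
 W^{l}g(x)=\sum_{\lambda\jp x<1}W\Delta_\lambda g(x).
\]
All sums over scales are dyadic. We denote by $C^s(I)$ the algebra of H\"older functions on $I$.

\begin{lem}\label{LJ}
Let $0<s<1$ and $\delta>0$. If $\pm x\ge0$ and $\lambda\jp x\ge\delta$, then
\[
 \|m_\pm(\lambda\,\cdot,x)-1\|_{C^s(I)}+\lambda^{-1}\|\partial_xm_\pm(\lambda\,\cdot,x)\|_{C^s(I)}
 \le C_\delta(\lambda\jp x)^{s-1}.
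\]
\end{lem}

\begin{proof}
Let $t\ge x\ge0$. The $C^s(I)$ norm of $\kappa\mapsto e^{2i\lambda\kappa(t-x)}$ is at most $C(1+\lambda t)^s\le C_\delta(\lambda\jp t)^s$. So the kernel of the first equation in \eqref{volt} has norm at most $\omega(t)=C_\delta\lambda^{s-1}\jp t^s|V(t)|$. Summing over dyadic intervals and using $V\in\KK$, we get $\int_x^\infty\omega\le C_\delta(\lambda\jp x)^{s-1}$. The $n$-th term of the Volterra series has norm at most $(\int_x^\infty\omega)^n/n!$, which gives the bound for $m_+-1$. The second equation then gives the bound for $\partial_xm_+$. The case of $m_-$ is symmetric.
\end{proof}

Since $|T|,|\rho_\pm|\le1$, the lemma and \eqref{eig} imply
\begin{equation}\label{eout}
 |e(k,x)|+|k|^{-1}|\partial_xe(k,x)|\le C_\delta\qquad\text{if }|k|\jp x\ge\delta .
\end{equation}

Given $1<p<\infty$, fix exponents $1<a<\min(p,2)$ and $1/a<\sigma<s<1$. Let $M$ be the Hardy--Littlewood maximal operator, so that $M_ah=(M|h|^a)^{1/a}$ is bounded on $L^p$. Put
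\[
 G_\lambda h(x)=\Big(\lambda\int\jp{\lambda(x-y)}^{-\sigma a}|h(y)|^a\,dy\Big)^{1/a}.
\]
As $\sigma a>1$ and $\sigma<1$, we have
\begin{equation}\label{G}
 G_\lambda h(x)\le CM_ah(x),\qquad G_\lambda h(x)\le C\jp{\lambda(x-x')}\,G_\lambda h(x').
\end{equation}

\begin{lem}\label{Lsym}
For $b\in C^s(I)$ one has $|b(D/\lambda)\Delta_\lambda h(x)|\le C\|b\|_{C^s(I)}G_\lambda h(x)$.
\end{lem}

\begin{proof}
Let $K$ be the inverse Fourier transform of $b\varphi$. This function is compactly supported and of class $C^s$, hence it also belongs to $H^\sigma$. Therefore $\jp y^\sigma K\in L^\infty\cap L^2\subset L^{a'}$, with norm at most $C\|b\|_{C^s}$. Now apply H\"older's inequality to $\int\lambda K(\lambda(x-y))h(y)\,dy$.
\end{proof}

The regularity we need from the scattering matrix is
\begin{equation}\label{S}
 \sup_{\lambda>0}\|S(\lambda\,\cdot)\|_{C^s([1/2,2])}<\infty\qquad\text{for every }0<s<1 .
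\end{equation}

\begin{lem}\label{Lhigh}
Assume \eqref{S}. Then $\|W^hg\|_p\le C\|g\|_p$ for $1<p<\infty$. Moreover
\begin{equation}\label{out}
 |W\Delta_\lambda g(x)|\le C_\delta\jp{\lambda x}\,G_\lambda g(0)\qquad\text{if }\lambda\jp x\ge\delta .
\end{equation}
\end{lem}

\begin{proof}
By symmetry take $x\ge0$. Put $\check g(x)=g(-x)$ and
\[
 h=b_1(D)g+b_2(D)\check g,\qquad b_1=\uno_{k<0}+T\uno_{k>0},\quad b_2=\rho_+\uno_{k>0}.
\]
By \eqref{eig} and \eqref{rep},
\begin{equation}\label{Wh}
 W\Delta_\lambda g(x)=\frac1{2\pi}\int e^{ikx}m_+(k,x)\varphi(k/\lambda)\hat h(k)\,dk .
\end{equation}
For fixed $x$, apply Lemma \ref{Lsym} to the symbols $m_+(\lambda\,\cdot,x)b_j(\lambda\,\cdot)$. By Lemma \ref{LJ} and \eqref{S}, this bounds \eqref{Wh} by $C_\delta(G_\lambda g(x)+G_\lambda g(-x))$. Then \eqref{out} follows from \eqref{G}.

H\"ormander's multiplier theorem states that $b(D)$ is bounded on $L^p$, $1<p<\infty$, if $\sup_\lambda\|\varphi\,b(\lambda\,\cdot)\|_{H^\sigma}<\infty$ for some $\sigma>1/2$; see \cite[Ch.~8]{Du}. Thus \eqref{S} gives $\|h\|_p\le C\|g\|_p$. Writing $m_+=1+(m_+-1)$ in \eqref{Wh}, we obtain
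\[
 |W^hg(x)|\le\Big|\sum_{\lambda\jp x\ge1}\Delta_\lambda h(x)\Big|
 +C\sum_{\lambda\jp x\ge1}(\lambda\jp x)^{s-1}M_ah(x).
\]
The first sum is $h(x)$ minus the convolution of $h$ with an $L^1$-normalized dilate of a fixed Schwartz function, so it is at most $CMh(x)$. The second sum is geometric. Hence $|W^hg|\le CM_ah$ on $x\ge0$.
\end{proof}

\section{H\"older properties of the scattering matrix}\label{sS}

We deduce \eqref{S} from the fact that generalized eigenfunctions do not concentrate near the origin:
\begin{equation}\label{NT}
 \int_{|x|\le1/|k|}|e(k,x)|^2\,dx\le\frac C{|k|},\qquad k\ne0 .
\end{equation}

\begin{lem}\label{LNT}
Estimate \eqref{NT} holds if $(B_q)$ holds for some $q>2$. It also holds if $V_-\in L^1_1$.
\end{lem}

\begin{proof}
Suppose that \eqref{NT} fails along a sequence $k_j$. By \eqref{eout}, $\lambda_j=|k_j|\to0$. Put $u_j=c_j\chi(\lambda_jx)e(k_j,x)\in D(H)$, normalized in $L^2$, so that $c_j=o(\lambda_j^{1/2})$. In $(H-\lambda_j^2)u_j$ only the terms with a derivative of $\chi$ remain. Thus \eqref{eout} gives
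\begin{equation}\label{quasi}
 \|(H-\lambda_j^2)u_j\|_2=o(\lambda_j^2),\qquad
 \|u_j\|_{L^2(|x|\ge\delta/\lambda_j)}\to0\quad\text{for each }\delta>0 .
\end{equation}
By the spectral theorem, $\|u_j-E_{2\lambda_j}u_j\|_2\to0$.

If $(B_q)$ holds, H\"older's inequality yields
\[
 1\le\|E_{2\lambda_j}u_j\|_{L^2(|x|\le\delta/\lambda_j)}+o(1)\le C\delta^{\theta_q}+o(1),
\]
which is false for small $\delta$.

Now let $V_-\in L^1_1$. Then $H_0-2V_-$ has finitely many negative eigenvalues \cite{DT}. Let $X$ consist of those $\psi\in H^1\cap L^2_{ac}$ which are orthogonal to the corresponding eigenfunctions and vanish at $0$. Let $B$ be the square root of $H$ on $L^2_{ac}$; its domain is $H^1\cap L^2_{ac}$. Since $H\ge\frac12H_0+\frac12(H_0-2V_-)$, Hardy's inequality gives
\[
 \|\psi/x\|_2^2\le4\|\psi'\|_2^2\le8\|B\psi\|_2^2,\qquad\psi\in X .
\]
The range of $B$ is dense and $X$ has finite codimension in $D(B)$. Hence $\overline{BX}$ has finite codimension in $L^2_{ac}$.

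Put $w_j=\lambda_j^{-1}BP_{ac}u_j$. Since $|\sqrt{\max(t,0)}-1|\le|t-1|$ for real $t$, \eqref{quasi} implies $\|w_j-u_j\|_2\to0$. As $u_j$ is supported in $|x|\le2/\lambda_j$, \eqref{quasi} also implies $\|xHu_j\|_2=o(\lambda_j)$. So, uniformly for $\psi\in X$,
\[
 |(B\psi,w_j)|=\lambda_j^{-1}|(\psi/x,xHu_j)|\le o(1)\|B\psi\|_2 .
\]
Thus the projection of $w_j$ on $\overline{BX}$ tends to $0$. Moreover $w_j\to0$ weakly, because $E_{2\lambda_j}\to0$ strongly. Hence its projection on the finite dimensional space $L^2_{ac}\ominus\overline{BX}$ tends to $0$ as well. This contradicts $\|w_j\|_2\to1$.
\end{proof}

\begin{lem}\label{LS}
Estimate \eqref{NT} implies \eqref{S}.
\end{lem}

\begin{proof}
Let $k,\tilde k\in[\lambda/2,2\lambda]$, $\varepsilon=|k-\tilde k|/\lambda$ and $R=1/\lambda$. For a unit vector $\alpha=(\alpha_+,\alpha_-)\in\C^2$ put $\psi=\alpha_+e(-k,\cdot)+\alpha_-e(k,\cdot)$. By \eqref{eig}, for either sign,
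\[
 \psi=\alpha_\pm f_\pm(-k,\cdot)+\beta_\pm f_\pm(k,\cdot),\qquad\beta=S(k)\alpha .
\]
Define $\tilde\psi,\tilde\beta$ in the same way from $\tilde k$ and a unit vector $\tilde\alpha$. By \eqref{NT} and \eqref{eout},
\[
 [\psi,\tilde\psi](R)-[\psi,\tilde\psi](-R)=(k^2-\tilde k^2)\int_{-R}^R\psi\tilde\psi\,dx=O(\lambda\varepsilon).
\]
By Lemma \ref{LJ}, replacing $\tilde k$ with $k$ changes the values of $f_\pm$ and $\lambda^{-1}\partial_xf_\pm$ at $x=\pm R$ by $O(\varepsilon^s)$. Since $[f_\pm(-k,\cdot),f_\pm(k,\cdot)]=\pm2ik$, we get
\[
 [\psi,\tilde\psi](\pm R)=\pm2ik(\alpha_\pm\tilde\beta_\pm-\beta_\pm\tilde\alpha_\pm)+O(\lambda\varepsilon^s).
\]
Subtracting and using the symmetry of $S(k)$, we find $\alpha\cdot(S(\tilde k)-S(k))\tilde\alpha=O(\varepsilon^s)$, where the dot is the bilinear product. As $\alpha,\tilde\alpha$ are arbitrary, this is \eqref{S}.
\end{proof}

\section{The low energy analysis}\label{sL}

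For $r=1,2,4,\dots$ let $\Omega_r=\{r\le\jp x<2r\}$. On $\Omega_r$ we have
\[
 W^lg=W\Pi_rg,\qquad\Pi_r=\sum_{R\ge2r}\Delta_{1/R}.
\]
For $p<2$ we need only that $W$ is an isometry.

\begin{lem}\label{Lsmall}
For $1<p<2$ one has $\|W^lg\|_p\le C\|g\|_p$.
\end{lem}

\begin{proof}
Put $\mathcal Tg(r)=r^{-1/2}\|\Pi_rg\|_2$. H\"older's inequality on each $\Omega_r$ gives $\|W^lg\|_p^p\le C\sum_rr\,\mathcal Tg(r)^p$. By Young's inequality, $\mathcal Tg(r)\le Cr^{-1/j}\|g\|_j$ for $j=1,2$. So the sublinear map $\mathcal T$ is of weak types $(1,1)$ and $(2,2)$ for the measure giving mass $r$ to the dyadic point $r$. Marcinkiewicz interpolation concludes the proof.
\end{proof}

For $p>2$ we start from an elementary local estimate.

\begin{lem}\label{Lloc}
Let $-u''+Uu=F$ on a compact interval $J$ of length $\ell$, with $\ell\int_J|U|\le A$. Then, for any $x_0\in J$,
\[
 \sup_J(|u|+\ell|u'|)\le C_A\min\Big\{|u(x_0)|+\ell|u'(x_0)|,\ \frac1\ell\int_J|u|\Big\}+C_A\,\ell\int_J|F| .
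\]
\end{lem}

\begin{proof}
Rescale to $\ell=1$. The first bound is Gronwall's lemma. For the second, integrate $u'$ against a fixed bump of integral one to get
\[
 \sup|u'|\le C\int|u|+\int|u''|\le C\int|u|+A\sup|u|+\int|F| .
\]
Combine this with $\sup|u|\le\varepsilon^{-1}\int|u|+\varepsilon\sup|u'|$ for a small $\varepsilon$.
\end{proof}

Since $V\in\KK$, the lemma applies with a uniform constant to $U=V-z$ whenever $J\subset\{|x|\ge\ell\}$ and $|z|\ell^2$ is bounded.

\begin{lem}\label{Loff}
Let $\zeta\in C_c^\infty(\R)$ and $N\in\mathbb N$. For $R,A\ge1$,
\[
 \|\uno_{|x|\le R}\,\zeta(R^2H)\,\uno_{|x|\ge AR}\|_{L^2\to L^2}\le C_NA^{-N}.
\]
\end{lem}

\begin{proof}
We may assume that $A$ is large in terms of $N$. Choose $\phi_0,\dots,\phi_N\in C_c^\infty(-1,1)$ with values in $[0,1]$, such that $\phi_0=1$ on $[-\frac12,\frac12]$ and $\phi_{j+1}=1$ near $\supp\phi_j$. Put $\chi_j(x)=\phi_j(x/AR)$. Let $f$ be supported in $|x|\ge AR$, and let $w=(R^2H-z)^{-1}f$ with $z$ nonreal and in a bounded set. Then
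\[
 (R^2H-z)(\chi_jw)=-R^2(2\chi_j'w'+\chi_j''w).
\]
For $j<N$, cover $\supp\chi_j'$ by nonoverlapping intervals $J$ of length $R$ contained in $\{\chi_{j+1}=1\}\cap\{|x|\ge R\}$. There $f=0$, so Lemma \ref{Lloc} gives $R\|w'\|_{L^2(J)}\le C\|w\|_{L^2(J)}$. Therefore
\[
 \|\chi_jw\|_2\le\frac C{A|\Im z|}\|\chi_{j+1}w\|_2,
 \qquad\text{and so}\qquad
 \|\chi_0w\|_2\le\frac{C\|f\|_2}{A^N|\Im z|^{N+1}} .
\]
Insert this into the Helffer--Sj\"ostrand formula \cite[\S2.2]{Da}
\[
 \zeta(R^2H)=\frac1\pi\int_\C\bar\partial\tilde\zeta(z)\,(R^2H-z)^{-1}\,d\Re z\,d\Im z,
\]
where $\tilde\zeta$ is a compactly supported extension of $\zeta$ with $|\bar\partial\tilde\zeta|\le C|\Im z|^{N+1}$.
\end{proof}

\begin{lem}\label{Llow}
If $(B_q)$ holds for some $q>2$, then $\|W^lg\|_p\le C\|g\|_p$ for $1<p<q$.
\end{lem}

\begin{proof}
By Lemmas \ref{LNT} and \ref{LS}, estimate \eqref{out} is available. Fix $\max(p,2)<p_1<q$ and write $\theta=\theta_{p_1}>0$. Let $R=1/\lambda\ge1$, $u=W\Delta_\lambda g$ and $G=G_\lambda g(0)$. Take $\zeta\in C_c^\infty(0,16)$ equal to $1$ on $[1/4,4]$, so that $u=\zeta(R^2H)u$.

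By $(B_q)$, the norm of $\zeta(R^2H):L^2\to L^q$ is at most $CR^{-\theta_q}$. Interpolating with the $L^2$ bound and with Lemma \ref{Loff}, we get
\[
 \|\zeta(R^2H)\|_{L^2\to L^{p_1}}\le CR^{-\theta},\qquad
 \|\uno_{|x|\le R}\,\zeta(R^2H)\,\uno_{|x|\ge2^jR}\|_{L^2\to L^{p_1}}\le C4^{-j}R^{-\theta}.
\]
By \eqref{out}, the $L^2$ norm of $u$ on $2^jR\le|x|\le2^{j+1}R$ is at most $C2^{3j/2}R^{1/2}G$. Summing over $j\ge0$ gives
\[
 \|u\|_{L^{p_1}(|x|\le R)}\le CR^{-\theta}\|u\|_{L^2(|x|\le R)}+CR^{1/p_1}G .
\]
On the other hand, H\"older's inequality on $|x|\le\delta R$ and \eqref{out} on the rest give
\[
 \|u\|_{L^2(|x|\le R)}\le(2\delta R)^\theta\|u\|_{L^{p_1}(|x|\le R)}+C_\delta R^{1/2}G .
\]
These norms are finite because $u$ is continuous. Taking $\delta$ small, independently of $R$, we conclude that
\[
 \|W\Delta_{1/R}\,g\|_{L^{p_1}(|x|\le R)}\le CR^{1/p_1}G_{1/R}\,g(0).
\]
By \eqref{G}, $R^{1/p}G_{1/R}\,g(0)\le C\|M_ag\|_{L^p(\Omega_R)}$. Using H\"older's inequality on $\Omega_r$, we obtain
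\[
 \|W^lg\|_{L^p(\Omega_r)}\le C\sum_{R\ge2r}(r/R)^{\frac1p-\frac1{p_1}}\|M_ag\|_{L^p(\Omega_R)} .
\]
Young's inequality for sequences now gives $\|W^lg\|_p\le C\|M_ag\|_p\le C\|g\|_p$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1}(i) and \ref{T2}(i)]
If $V_-\in L^1_1$ or $(B_q)$ holds, then \eqref{S} follows from Lemmas \ref{LNT} and \ref{LS}. So $W^h$ is bounded by Lemma \ref{Lhigh}. For $W^l$ use Lemma \ref{Lsmall} in the first case and Lemma \ref{Llow} in the second. The converse in Theorem \ref{T2}(i) follows from $E_\lambda=W\uno_{(0,\lambda^2]}(H_0)W^*$ and the classical Bernstein inequality.
\end{proof}

\section{The zero energy analysis}\label{sZ}

For $r\ge1$ define
\[
 Y_u(r)=\big(u(r),\,u(-r),\,ru'(r),\,-ru'(-r)\big)\in\C^4,\qquad N_u(r)=|Y_u(r)| .
\]
If $-u''+Vu=F$ and $r_1,r_2\in[r,2r]$, Lemma \ref{Lloc} gives
\begin{equation}\label{N}
 N_u(r_1)\le C\big(N_u(r_2)+r^{3/2}\|F\|_2\big),\qquad
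 \sup_{|x|\le1}|u|\le C\big(N_u(1)+\|F\|_2\big).
\end{equation}
For a zero energy solution it also gives
\begin{equation}\label{Nq}
 C^{-1}rN_v(r)^q\le\int_{r\le|x|\le2r}|v|^q\le CrN_v(r)^q,\qquad1\le q<\infty .
\end{equation}
Finally, let $u=E_{1/R}f$ with $R\ge1$ and $\|f\|_2=1$, so that $\|Hu\|_2\le R^{-2}$. Lemma \ref{Lloc} on intervals of length $R$ shows that $|u|+R|u'|\le CR^{-1/2}$ for $|x|\ge R$. Since $\|u\|_2\le1$, for $q\ge2$ we get
\begin{equation}\label{ext}
 N_u(R)\le CR^{-1/2},\qquad\|u\|_{L^q(|x|\ge R)}\le CR^{-\theta_q}.
\end{equation}
To prove $(B_q)$ it is therefore enough to show that $\|u\|_{L^q(|x|\le R)}\le CR^{-\theta_q}$ for such $u$ and dyadic $R\ge1$.

\begin{lem}\label{LZ}
Condition $(Z_q)$ holds if and only if there is $0\le\alpha<1/q$ such that all zero energy solutions satisfy
\begin{equation}\label{al}
 N_v(r)\le C(R/r)^\alpha N_v(R),\qquad1\le r\le R .
\end{equation}
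\end{lem}

\begin{proof}
Estimate \eqref{al} gives $|v(x)|\le C(R/\jp x)^\alpha N_v(R)$ for $|x|\le R$. Integrating and using \eqref{Nq}, we obtain $(Z_q)$.

Conversely, let $\Phi(R)=\int_{|x|\le R}|v|^q$. Then $(Z_q)$ reads $\Phi(R)\le C(\Phi(2R)-\Phi(R))$. Thus $\Phi(R)\le2^{-\varepsilon}\Phi(2R)$ for some $\varepsilon\in(0,1]$ independent of $v$ and $R$. Iterating, and using \eqref{Nq} and $(Z_q)$,
\[
 rN_v(r)^q\le C\Phi(2r)\le C(r/R)^\varepsilon\Phi(2R)\le C(r/R)^\varepsilon RN_v(R)^q .
\]
This is \eqref{al} with $\alpha=(1-\varepsilon)/q$.
\end{proof}

\begin{lem}\label{LZB}
If \eqref{al} holds with $0\le\alpha<1/q<1/2$, then $(B_q)$ holds.
\end{lem}

\begin{proof}
Let $u=E_{1/R}f$ be as above, with $R$ dyadic, and let $F=Hu$. The vectors $Y_v(r)$ of the zero energy solutions form a two dimensional space $\Lambda(r)\subset\C^4$, invariant under conjugation. Define $\mathcal J(\xi,\xi')=(-\xi',\xi)$ on $\C^2\times\C^2$. Green's formula reads
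\[
 \mathcal JY_v(r)\cdot Y_u(r)=r\big([v,u](r)-[v,u](-r)\big)=-r\int_{-r}^rvF\,dx .
\]
The same formula for two zero energy solutions shows that $\mathcal J\Lambda(r)=\Lambda(r)^\perp$. Let $v_r$ be the zero energy solution for which $Y_{v_r}(r)$ is the orthogonal projection of $Y_u(r)$ on $\Lambda(r)$. Since $\alpha<1/2$, \eqref{al} gives $\|v\|_{L^2(-r,r)}\le Cr^{1/2}N_v(r)$. Therefore
\[
 N_{u-v_r}(r)=\sup_{N_v(r)=1}r\Big|\int_{-r}^rvF\,dx\Big|\le Cr^{3/2}\|F\|_2 .
\]
By \eqref{N} the same bound holds for $N_{u-v_{2r}}(r)$, and hence for $N_{v_r-v_{2r}}(r)$. For dyadic $1\le r\le R$ write
\[
 u=(u-v_r)+\sum_{r\le r'<R}(v_{r'}-v_{2r'})+v_R .
\]
Apply \eqref{al} to every term but the first, and use $N_{v_R}(R)\le N_u(R)$. With \eqref{ext} this gives
\[
 N_u(r)\le C(R/r)^\alpha\big(R^{3/2}\|F\|_2+N_u(R)\big)\le C(R/r)^\alpha R^{-1/2}.
\]
By \eqref{N}, $|u(x)|\le C(R/\jp x)^\alpha R^{-1/2}$ for $|x|\le R$. As $\alpha q<1$, the $L^q$ norm over this interval is at most $CR^{-\theta_q}$.
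\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
By Lemmas \ref{LZ} and \ref{LZB}, $(Z_q)$ implies $(B_{q_1})$ for some $q_1>q$, and part (i) applies.

Conversely, suppose that $W$ is bounded on $L^q$ and that $H$ has finitely many negative eigenvalues. With $\theta=\theta_q$, we then have
\begin{equation}\label{GN}
 \|u\|_q\le C\|u\|_2^{1-\theta/2}\|Hu\|_2^{\theta/2},\qquad u\in D(H),\ u\perp\ker H .
\end{equation}
Indeed, for $P_{ac}u=WW^*u$ this follows from the Gagliardo--Nirenberg inequality applied to $W^*u$. On the finite dimensional span of the negative eigenfunctions the three norms are equivalent.

If $\ker H=\{0\}$, take $u=\chi(x/R)v$. Then $\|u\|_2\le CR^\theta\|u\|_q$ and $\|Hu\|_2\le CR^{-3/2}N_v(R)$. So \eqref{GN} gives $\|u\|_q\le CR^{1/q}N_v(R)$, which implies $(Z_q)$ by \eqref{Nq}.
\end{proof}

Theorem \ref{T1}(ii) follows from Theorem \ref{T2}(ii), duality, and case (a) of the next lemma.

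\begin{lem}\label{Lsup}
Condition $(Z_q)$ holds for all $2<q<\infty$ in each of the following cases:
\begin{itemize}
\item[(a)] $V_-\in L^1_1$ and there is no decaying zero energy solution;
\item[(b)] $V$ is monotone near both ends, and $V\le0$ near at least one of them.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{Nq} it suffices to prove $\sup_{|x|\le R}|v|\le CN_v(R)$ for real $v$. Fix a norm $\|\cdot\|$ on the two dimensional space of solutions. It is equivalent to the supremum over any fixed interval, and to $N_v(R)$ uniformly for bounded $R$. So only large $R$ matter. We discuss the right half line, the left one being symmetric, and consider the estimates
\begin{align}
 \sup_{[0,R]}|v|&\le CN_v(R),\label{s1}\\
 \sup_{[0,R]}|v|&\le C(\|v\|+N_v(R)).\label{s2}
\end{align}

If $xV\in L^1(0,\infty)$, then \eqref{s1} follows by Gronwall's lemma from
\[
 v(x)=v(R)+(x-R)v'(R)+\int_x^R(t-x)V(t)v(t)\,dt .
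\]

Estimate \eqref{s1} also holds if $V\le0$ is monotone on $[x_0,\infty)$. Indeed $Q=R^{-2}-V$ is then nonincreasing and $Q\ge R^{-2}$. So $\mathcal E=v^2+(v')^2/Q$ satisfies, in the sense of distributions,
\[
 \mathcal E'\ge2R^{-2}vv'/Q\ge-\mathcal E/R .
\]
Hence $v^2\le\mathcal E\le3N_v(R)^2$ on $[x_0,R]$. For $R\ge x_0+1$ this controls $\|v\|$, and \eqref{s1} follows.

Next suppose that $xV_-\in L^1(0,\infty)$. The Volterra equation $w(x)=1-\int_x^\infty(t-x)V_-w\,dt$ gives a solution of $w''=-V_-w$ with $\frac12\le w\le2$ on some half line $[x_0,\infty)$. In the variable $\tau=\int_{x_0}^xw^{-2}$, the function $y=v/w$ solves $y_{\tau\tau}=V_+w^4y$. So $|y|$ is convex in $\tau$, which proves \eqref{s2}. If moreover $v$ is bounded, then $|y|$ decreases to a limit $l$, and
\[
 l\int_0^\infty\tau V_+w^4\,d\tau\le\int_0^\infty\tau\,|y|_{\tau\tau}\,d\tau\le|y|_{\tau=0}.
\]
Thus, if in addition $xV_+\notin L^1(0,\infty)$, every bounded solution tends to $0$ at $+\infty$.

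In both cases (a) and (b) we now have \eqref{s2} on both half lines. It remains to show that $\|v\|\le CN_v(R)$. This is clear if \eqref{s1} holds on one of them. Otherwise we are in case (a), with $xV_+$ integrable on neither half line. If the bound failed, there would be $R_n\to\infty$ and $v_n$ with $\|v_n\|=1$ and $N_{v_n}(R_n)\to0$. By \eqref{s2}, a limit point of $(v_n)$ is a nontrivial bounded solution. By the previous paragraph it is decaying, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Clearly $V\in\KK$. In the variable $t=\log|x|$, the vector $(v,xv')$ solves on each half line a linear system whose matrix tends to $\left(\begin{smallmatrix}0&1\\c&1\end{smallmatrix}\right)$. The limit has eigenvalues $\frac12\pm\nu$, where $\nu=\sqrt{c+1/4}$ may be imaginary. Gronwall's lemma therefore gives \eqref{al} for every $\alpha>\max(0,\Re\nu-\frac12)$. By Lemma \ref{LZ} and Theorem \ref{T2}(ii), this settles the case $c\le0$. For $c>0$ it gives boundedness when $0<\theta_p<1-\nu$.

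Let $c>0$. Then $V>0$ for $|x|\ge x_0$, with some $x_0\ge1$. So $V_-\in L^1_1$, $H$ has finitely many negative eigenvalues, and Theorem \ref{T1} applies. We are left with $p>2$ and a decaying solution $v_0$, which we take real. On $|x|\ge x_0$, convexity shows that $|v_0|$ is positive and nonincreasing in $|x|$. So $\mu=xv_0'/v_0\le0$, and
\[
 \frac{d\mu}{dt}=-\big(\mu-\tfrac12+\nu\big)\big(\mu-\tfrac12-\nu\big)+o(1).
\]
Fix $\varepsilon>0$. If $\mu>\frac12-\nu+\varepsilon$ at a large time, then $\mu$ later becomes positive. If $\mu<\frac12-\nu-\varepsilon$ at a large time, then $\mu$ blows up. Both are impossible, so
\begin{equation}\label{v0}
 xv_0'/v_0\to\tfrac12-\nu,\qquad N_{v_0}(R)=R^{\frac12-\nu+o(1)}.
\end{equation}
By \eqref{Nq}, two decaying solutions have zero Wronskian. Hence $\ker H\subset\C v_0$.

\emph{Necessity.} Let $W$ be bounded on $L^p$. If $v_0\notin L^2$, then $(Z_p)$ holds by Theorem \ref{T2}(ii). Lemma \ref{LZ} and \eqref{v0} give $\nu-\frac12<\frac1p$, that is $\theta_p<1-\nu$.

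If $v_0\in L^2$, normalize it and put
\[
 d=\int(1-\chi(x/R))v_0^2\,dx,\qquad u=dv_0-(1-\chi(x/R))v_0 .
\]
Then $u\perp v_0$, $\|u\|_2^2\le d$ and $\|u\|_p\ge C^{-1}d$. By \eqref{N} and \eqref{Nq}, $RN_{v_0}(R)^2\le Cd$, so that $\|Hu\|_2\le CR^{-2}d^{1/2}$. Now \eqref{GN} gives $d^{1/2}\le CR^{-\theta_p}$. Thus $R^{1/2}N_{v_0}(R)\le CR^{-\theta_p}$, and $\theta_p\le\nu-1$ by \eqref{v0}.

\emph{Sufficiency for $\theta_p<\nu-1$.} Choose $p<q<\infty$ with $\theta=\theta_q<\nu-1$. By Theorem \ref{T2}(i) it is enough to prove $(B_q)$. From \eqref{v0} we have
\[
 |v_0(x)|\le C\jp x^{-1/2-\theta},\qquad
 \|v_0\|_{L^2(x,\infty)}\le Cx^{1/2}|v_0(x)|\quad(x\ge x_0).
\]
Let $u=E_{1/R}f$ with $\|f\|_2=1$, and let $F=Hu$. Write $u=\gamma v_0+w$ with $w(x_0)=0$. The Wronskian $[v_0,w]$ is integrable and has derivative $-v_0F$. Hence, for $x\ge x_0$,
\[
 |(w/v_0)'(x)|=v_0(x)^{-2}\Big|\int_x^\infty v_0F\Big|\le\frac{Cx^{1/2}\|F\|_2}{|v_0(x)|}.
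\]
As $|v_0|$ is nonincreasing, we get $|w(x)|\le Cx^{3/2}\|F\|_2$ there, and also $|w'(x_0)|\le C\|F\|_2$. Lemma \ref{Lloc} bounds $w$ by $C\|F\|_2$ on $[-x_0,x_0]$, and the Wronskian argument can be repeated for $x\le-x_0$. So $|w(x)|\le C\jp x^{3/2}R^{-2}$ on $\R$. Since $u\perp v_0$,
\[
 |\gamma|\int_{|x|\le R}v_0^2\le\int_{|x|\le R}|wv_0|+\|v_0\|_{L^2(|x|\ge R)}\le CR^{-\theta}.
\]
Therefore $\|u\|_{L^q(|x|\le R)}\le C|\gamma|+CR^{1/q-1/2}\le CR^{-\theta}$, as required.
\end{proof}

\section{Slowly decaying potentials}\label{sN}

In this section $V$ is only assumed to be real and integrable.

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Let $x_n\to\infty$ realize the lower limit. Fix a real $A\ne0$ with the same sign as $V$ near $+\infty$, and put
\[
 \lambda_n=\eta(x_n)/|A|,\qquad U_n(t)=\lambda_n^{-2}V(x_n+t/\lambda_n),\quad t\ge0 .
\]
Then $\int_0^\infty U_n=A$, $\|U_n\|_1=|A|$, and $\sup|U_n|\le\varepsilon_n:=\Var U_n\to0$. We first show that, for each $t\ge0$, boundedly for $1\le|\kappa|\le2$,
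\begin{equation}\label{lim}
 m_+(\lambda_n\kappa,\,x_n+t/\lambda_n)\longrightarrow e^{iA/(2\kappa)}.
\end{equation}

Call the left side $m(t)$. It satisfies \eqref{volt} with $U_n,\kappa$ in place of $V,k$, so $|m|\le e^{|A|}$. The function
\[
 z(t)=m(t)+\frac{m'(t)}{2i\kappa}=1-\frac1{2i\kappa}\int_t^\infty U_nm\,d\tau
\]
has supremum and total variation at most $C_A$. An integration by parts therefore bounds $\int_t^\infty e^{2i\kappa\tau}U_nz\,d\tau$ by $C_A\varepsilon_n$. Inserting $m=z-m'/(2i\kappa)$ in the second equation of \eqref{volt}, we get
\[
 |m'(t)|\le C_A\varepsilon_n+\int_t^\infty|U_n||m'|\,d\tau .
\]
By Gronwall's lemma, $|m'|\le C_A\varepsilon_n$. Hence $m=z+O(\varepsilon_n)$, and $z'=U_nz/(2i\kappa)+O(\varepsilon_n|U_n|)$ with $z(\infty)=1$. It follows that
\[
 m(t)=\exp\Big(\frac i{2\kappa}\int_t^\infty U_n\,d\tau\Big)+O(\varepsilon_n).
\]
Since $\int_t^\infty U_n=A+O(t\varepsilon_n)$, this proves \eqref{lim}.

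Now suppose that $W$ is bounded on $L^p$ with norm $C_0$. Let $\hat h\in C_c^\infty(-2,-1)$, $b>0$, and $g_n(x)=h(\lambda_n(x-x_n)-b)$. At the point $x=x_n+(y+b)/\lambda_n$, with $y\ge-b$, formulas \eqref{eig} and \eqref{rep} give
\[
 Wg_n(x)=\frac1{2\pi}\int\Big(e^{i\kappa y}m_+(\lambda_n\kappa,x)
 +\beta_n(\kappa)e^{-i\kappa(y+2b)}m_+(-\lambda_n\kappa,x)\Big)\hat h(\kappa)\,d\kappa,
\]
where $\beta_n(\kappa)=\rho_+(-\lambda_n\kappa)e^{-2i\lambda_n\kappa x_n}$. As a function of $y$, this has norm at most $C_0\|h\|_p$ in $L^p(-b,\infty)$. Since $|\beta_n|\le1$, we may assume that $\beta_n\to\beta$ weak-$*$ in $L^\infty$. By \eqref{lim}, the function converges pointwise to
\[
 h_A(y)+\frac1{2\pi}\int\beta(\kappa)e^{-i\kappa(y+2b)-iA/(2\kappa)}\hat h(\kappa)\,d\kappa,
 \qquad h_A:=e^{iA/(2D)}h .
\]
The last integral tends to $0$ as $b\to\infty$, by the Riemann--Lebesgue lemma. Applying Fatou's lemma twice, we obtain
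\begin{equation}\label{mult}
 \|h_A\|_p\le C_0\|h\|_p,
\end{equation}
with $C_0$ independent of $A$ and $h$.

Fix $h\ne0$. We have $\|h_{\pm A}\|_2=\|h\|_2$. Since $(1/\kappa)''\ne0$, van der Corput's lemma gives $\|h_{\pm A}\|_\infty\le C|A|^{-1/2}$. Let $|A|\to\infty$. If $p<2$, \eqref{mult} yields
\[
 \|h\|_2^2\le\|h_A\|_p^p\|h_A\|_\infty^{2-p}\to0 .
\]
If $p>2$, apply \eqref{mult} to $h_{-A}$ in place of $h$, to get
\[
 \|h\|_p\le C_0\|h\|_2^{2/p}\|h_{-A}\|_\infty^{1-2/p}\to0 .
\]
In both cases we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
A monotone integrable tail has constant sign, and $\Var_{[x,\infty)}V=|V(x)|$. Let $W$ be bounded on $L^p$ for some $p\ne2$. By part (i), either $V$ vanishes near $+\infty$, or $|V|\ge c\eta^2$ there for some $c>0$. In the second case $(1/\eta)'\ge c$, so $\eta(x)=O(1/x)$ and
\[
 |V(2x)|\le\eta(x)/x=O(x^{-2}).
\]
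The reflection $x\mapsto-x$ gives the same conclusion at $-\infty$.

Conversely, if $V=O(x^{-2})$ at infinity, then $V\in\KK$. If $V\le0$ near one end, Lemma \ref{Lsup}(b) and Theorem \ref{T2}(ii) give boundedness for all $1<p<\infty$. Otherwise $V\ge0$ near both ends, so $V_-\in L^1_1$, and Theorem \ref{T1}(i) gives boundedness for $1<p\le2$.
\end{proof}

\end{document}
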